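# A short proof of the Liu–Neufeld compactness and duality theorems for semimartingale laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Neufeld gave a compactness criterion for the laws of semimartingales whose differential characteristics lie in a convex set of Lévy triplets, and deduced a Kantorovich duality. We give a short proof of both theorems. A law is encoded by one finite measure on (path, time, Lévy exponent), subject to a linear identity that is stable under weak limits. One conditional expectation recovers the characteristics. This gives closedness of the set of laws, and convexity and lower semicontinuity of the transport cost, at the same time.

## 1. Introduction

### Setting

Let $\Omega=\mathbb D([0,T],\mathbb R^d)$ carry the $J_1$ topology, the canonical process $X$, the raw filtration $(\mathcal F_t)$ and its predictable $\sigma$-field $\mathcal P$. We set $X_{0-}=X_0$. The maps $X_0$ and $X_T$ are continuous on $\Omega$. Sets of laws carry the weak topology.

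Fix a bounded continuous $h:\mathbb R^d\to\mathbb R^d$ with $h(x)=x$ near $0$. A Lévy triplet $\theta=(b,c,F)$ has exponent
$$\psi_\theta(u)=iu\cdot b-\tfrac12u\cdot cu+\int\big(e^{iu\cdot x}-1-iu\cdot h(x)\big)F(dx).$$
The map $\theta\mapsto\psi_\theta$ is affine, and it is injective by the Lévy–Khintchine theorem. As in [LN], triplets carry the product topology, with Lévy measures tested against bounded continuous functions vanishing near $0$.

For a nonempty set $\Theta$ of triplets, let $\mathfrak P(\Theta)$ be the set of laws $P$ under which $X$ is a semimartingale with characteristics $(b^P_t\,dt,c^P_t\,dt,F^P_t\,dt)$ such that
$$\theta^P=(b^P,c^P,F^P)\in\Theta\qquad P\otimes dt\text{-a.e.}$$
Let $\mathfrak P(\Theta;\Gamma)$ consist of those $P\in\mathfrak P(\Theta)$ whose initial law lies in $\Gamma$. The conditions of [LN] are
$$\sup_{\Theta}\Big(|b|+|c|+\int|x|^2\wedge|x|\,F(dx)\Big)<\infty,\tag{B}$$
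$$\lim_{\delta\downarrow0}\,\sup_\Theta\int_{|x|\le\delta}|x|^2F(dx)=0.\tag{J}$$
Call $\Theta$ *box-like* if, whenever $c$ and $F$ each occur in some element of $\Theta$, there is $b$ with $(b,c,F)\in\Theta$. This is [LN, Definition 2.4]. Finally, put
$$K=\{\psi_\theta:\theta\in\Theta\}\subset C(\mathbb R^d;\mathbb C),$$
with the topology of locally uniform convergence.

**Theorem A (compactness).** *Let $\Theta$ be convex and satisfy (B). Let $\Gamma$ be a nonempty compact set of laws on $\mathbb R^d$. The following are equivalent:*

1. *$K$ is compact;*
2. *$\mathfrak P(\Theta)$ is closed;*
3. *$\mathfrak P(\Theta;\Gamma)$ is compact.*

*These statements hold if $\Theta$ is closed and satisfies (J). Conversely, if they hold and $\Theta$ is box-like, then $\Theta$ satisfies (J).*

This contains all four parts of the compactness criterion [LN, Theorem 2.5].

A cost $L:[0,T]\times\Omega\times\Theta\to[0,\infty]$ is *non-anticipative* if $L(t,\omega,\theta)=L(t,\omega_{\cdot\wedge t},\theta)$. Define
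$$\mathcal J(P)=E^P\int_0^TL(t,X,\theta^P_t)\,dt,$$
$$V(\mu_0,\mu_1)=\inf\{\mathcal J(P):P\in\mathfrak P(\Theta),\ X_0\sim\mu_0,\ X_T\sim\mu_1\},$$
where $\inf\emptyset=\infty$. For $\lambda\in C_b(\mathbb R^d)$, put
$$\lambda_0(x)=\inf\{\mathcal J(P)+E^P\lambda(X_T):P\in\mathfrak P(\Theta;\{\delta_x\})\}.$$

**Theorem B (duality).** *Let $\Theta$ be closed and convex and satisfy (B) and (J). Let $L$ be non-anticipative, lower semicontinuous, and convex in $\theta$. Then each $\lambda_0$ is lower semicontinuous and bounded below, and for all laws $\mu_0,\mu_1$,*
$$V(\mu_0,\mu_1)=\sup_{\lambda\in C_b(\mathbb R^d)}\Big(\int\lambda_0\,d\mu_0-\int\lambda\,d\mu_1\Big).$$
*The infimum defining $V$ is attained whenever it is finite.*

This is [LN, Theorem 2.16], where $L$ is also assumed finite, continuous, and uniformly continuous in time. Non-anticipativity is not listed there, but it is used in the Jensen step of [LN, Lemma 5.2(ii)]. Section 7.1 shows that the theorem is false without it.

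### Previous proofs

For continuous semimartingales, the duality is due to Mikami and Thieullen [MT] and Tan and Touzi [TT].

Liu and Neufeld treat jumps on an enlarged path space. It carries $X$, seven auxiliary processes, and two countable families of jump functionals. They prove tightness and identify the limit for each coordinate, using limit theorems for quadratic variations and stochastic integrals. They then project back to the filtration of $X$. For duality, they import from [TT] the arguments for lower semicontinuity, convexity and measurable selection.

Criens and Niemann [CN] treat more general, path-dependent constraint sets with the relaxed controls of El Karoui, Nguyen and Jeanblanc-Picqué [ENJ]. This is the simplest earlier route I know to the sufficiency part of Theorem A. One passes to the limit in a martingale problem for the path together with a random control measure. One then identifies the relaxed problem with the original one, using Filippov's theorem.

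Recently Hou and Liu [HL] removed all time regularity of the cost beyond measurability. They take the compactness theorem and the selection lemma of [LN] as inputs, keep an enlarged path space, and add a lower semicontinuity theorem of Balder.

### What is new

The contribution is the proof. Its core, Lemma 4, gives both closedness and the required properties of the cost. The proof uses no second filtered space, no limit theorem for semimartingale characteristics or stochastic integrals, and no selection theorem. The creation of a diffusion by small jumps is handled entirely by a deterministic computation, Lemma 1. No result of the papers above is used.

The ingredients have precedents. Linearising by occupation measures is standard in Markov control [BB, KS]. Our measure is the mean measure of a relaxed control in the sense of [ENJ], with the whole path retained. Taking barycentres and applying Jensen's inequality is a familiar Young measure argument; see [AGS, §5.4]. For continuous semimartingales, Guo and Loeper [GL] use linear constraints on path-space measures and also avoid measurable selection. Lemma 1 is a form of the classical convergence theorem for infinitely divisible laws [JS, VII.2.9], and we prove it directly.

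The proofs of Theorems A and B end in Section 6. Section 7 gives the counterexample and treats the other two theorems of [LN], one of which needs a correction.

## 2. Classical tools

We use the Prokhorov, portmanteau and Lévy continuity theorems, regular conditional distributions, and the following three facts.

**(T1) Characteristics through exponentials** [JS, Theorem II.2.42]. Let $(\theta_t)$ be a predictable process of triplets with $|b_t|+|c_t|+\int|x|^2\wedge1\,dF_t$ bounded. Then $X$ is a $P$-semimartingale with differential characteristics $\theta$ if and only if, for every $u\in\mathbb R^d$,
$$M^u_t=e^{iu\cdot X_t}-\int_0^te^{iu\cdot X_{r-}}\psi_{\theta_r}(u)\,dr$$
is a $P$-martingale. These processes are bounded, so no localisation is needed. It is immaterial whether the filtration is raw, right-continuous or augmented [NN, Proposition 2.2]. We always take $\mathcal P$-measurable characteristics.

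**(T2) Aldous's criterion** [A; KL, Chapter 4, §1]. A sequence $(P_n)$ of laws on $\Omega$ is tight if both of the following hold:

- For each $t$, the laws of $X_t$ under $P_n$ are tight.
- $X_{\tau_n}-X_{\sigma_n}\to0$ in $P_n$-probability whenever $\sigma_n\le\tau_n\le T$ are stopping times with $\tau_n-\sigma_n\le\delta_n$ for constants $\delta_n\to0$.

**(T3) Convexity** [ET, Chapter I, §3; Ph, §1]. On a Hausdorff locally convex space, a convex lower semicontinuous function with values in $[0,\infty]$ is the supremum of its continuous affine minorants. A probability measure on a compact convex metrisable subset has a barycentre in that subset. Consequently, Jensen's inequality holds for such functions and measures.

## 3. Limits of triplets

Throughout, $\Theta$ satisfies (B). Since $|xe^{iu\cdot x}-h(x)|\le C(1+|u|)(|x|^2\wedge|x|)$, differentiation under the integral gives, uniformly on $\Theta$,
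$$|\nabla\psi_\theta(u)|\le C(1+|u|),\qquad|\psi_\theta(u)|\le C(|u|+|u|^2).\tag{1}$$
Write $w(x)=|x|^2\wedge1$ and $\tilde c(\theta)=c+\int hh^\top dF$. If the finite measures $wF_n$ converge weakly on $\mathbb R^d$ to $\rho$, the portmanteau theorem gives
$$\rho(\{0\})=\lim_{\delta\downarrow0}\limsup_n\int_{|x|\le\delta}|x|^2F_n(dx).\tag{2}$$

**Lemma 1.** *Every sequence $\theta_n=(b_n,c_n,F_n)$ in $\Theta$ has a subsequence with the following property. There are a triplet $(b,c,F)$ and a positive semidefinite matrix $a$ such that, with $\theta^*=(b,c+a,F)$,*
$$\theta_n\to(b,c,F),\qquad wF_n\to wF+(\operatorname{tr}a)\delta_0\ \text{ weakly},$$
$$\tilde c(\theta_n)\to\tilde c(\theta^*),\qquad\psi_{\theta_n}\to\psi_{\theta^*}\ \text{ locally uniformly}.$$

*Proof.* By (B), the measures $wF_n$ have bounded mass and give mass $O(1/R)$ to $\{|x|>R\}$. Pass to a subsequence along which
$$b_n\to b,\qquad c_n\to c,\qquad wF_n\to\rho\ \text{ weakly},\qquad\int hh^\top dF_n\to S.$$
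Define $F=w^{-1}\rho$ on $\mathbb R^d\setminus\{0\}$ and $a=S-\int hh^\top dF$.

For $v\in\mathbb R^d$, the function $(v\cdot h)^2/w$, given the value $0$ at the origin, is nonnegative and lower semicontinuous. Hence $v\cdot av\ge0$. The function $|h|^2/w$, given the value $1$ at the origin, is bounded and continuous. Hence $\operatorname{tr}a=\rho(\{0\})$. Testing against $g/w$ gives
$$\int g\,dF_n\to\int g\,dF\quad\text{for all }g\in C_b\text{ with }g(x)=o(|x|^2)\text{ at }0.\tag{3}$$
This proves the first three convergences. Finally,
$$\psi_\theta(u)=iu\cdot b-\tfrac12u\cdot\tilde c(\theta)u+\int\Big(e^{iu\cdot x}-1-iu\cdot h(x)+\tfrac12(u\cdot h(x))^2\Big)F(dx),$$
and (3) applies to this integrand. So $\psi_{\theta_n}\to\psi_{\theta^*}$ pointwise, and locally uniformly by (1). ∎

**Corollary 2.**

(a) *$K$ is compact if and only if every $\theta^*$ arising in Lemma 1 belongs to $\Theta$.*

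(b) *The quantities $b$, $c$ and $F(A)$, for Borel $A$, are Borel functions of $\psi_\theta\in K$.*

(c) *If $\Theta$ is closed and satisfies (J), then $K$ is compact and $\psi_\theta\mapsto\theta$ is continuous on $K$.*

(d) *If $\Theta$ is box-like and $K$ is compact, then (J) holds.*

*Proof.* (a) This follows from Lemma 1 and the injectivity of $\theta\mapsto\psi_\theta$.

(b) Suppose $\psi_{\theta_n}\to\psi_\theta$ in $K$. Lemma 1, applied to any subsequence, must produce $\theta^*=\theta$. So $b$, $\tilde c$ and the integrals in (3) are continuous functions on $K$. By a monotone class argument, $F(A)$ is Borel. Hence so is $c=\tilde c-\int hh^\top dF$.

(c) By (2) and (J), we always have $a=0$. Thus $\theta_n\to\theta^*$ in Lemma 1, and $\theta^*\in\Theta$. Compactness follows from (a), and continuity from the subsequence argument in (b).

(d) If (J) fails, there are $\varepsilon>0$ and measures $F_n$ occurring in $\Theta$ with $\int_{|x|\le1/n}|x|^2dF_n\ge\varepsilon$. Choose $c^\circ$ occurring in $\Theta$ with $\operatorname{tr}c^\circ>\sup_\Theta\operatorname{tr}c-\varepsilon$. Choose $b_n$ with $(b_n,c^\circ,F_n)\in\Theta$, and apply Lemma 1. By (2), $\operatorname{tr}a\ge\varepsilon$. Therefore $\operatorname{tr}(c^\circ+a)>\sup_\Theta\operatorname{tr}c$, so $\theta^*\notin\Theta$. This contradicts (a). ∎

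## 4. Tightness and the main lemma

**Lemma 3.** *A sequence $(P_n)$ in $\mathfrak P(\Theta)$ with tight initial laws is tight.*

*Proof.* Let $P\in\mathfrak P(\Theta)$, and let $\sigma\le\tau\le T$ be stopping times. By (T1), $E^P[e^{-iu\cdot X_\sigma}(M^u_\tau-M^u_\sigma)]=0$. With (1), this gives
$$\big|E^Pe^{iu\cdot(X_\tau-X_\sigma)}-1\big|\le C(|u|+|u|^2)\,E^P[\tau-\sigma].$$
So the characteristic functions of $X_t-X_0$ under $P_n$ are equicontinuous at $0$, and the laws of $X_t$ are tight. For $\sigma_n,\tau_n$ as in (T2), the characteristic functions of $X_{\tau_n}-X_{\sigma_n}$ tend to $1$. Thus (T2) applies. ∎

For the rest of this section, assume that $K$ is compact and convex. We identify $\theta$ with $\psi_\theta$. The evaluations $\psi\mapsto\psi(u)$ generate the Borel $\sigma$-field of $K$. By Corollary 2(b), a $\Theta$-valued process is therefore predictable exactly when all the processes $\psi_{\theta_t}(u)$ are. For $P\in\mathfrak P(\Theta)$, we change $\theta^P$ on a predictable null set so that it lies in $\Theta$ everywhere.

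**Definition.** Let $P$ be any law on $\Omega$. A *lift* of $P$ is a Borel measure $m$ on $\Omega\times[0,T]\times K$ with $(\omega,r)$-marginal $P\otimes dr$ such that
$$E^P\big[Z\,(e^{iu\cdot X_t}-e^{iu\cdot X_s})\big]=\int Z(\omega)\,1_{(s,t]}(r)\,e^{iu\cdot\omega_{r-}}\,\psi(u)\;m(d\omega,dr,d\psi)\tag{4}$$
for all $u\in\mathbb R^d$, all $0\le s<t\le T$, and all bounded $\mathcal F_s$-measurable $Z$.

By (T1), each $P\in\mathfrak P(\Theta)$ has a *canonical lift* $m_P$, the image of $P\otimes dr$ under
$$(\omega,r)\mapsto(\omega,r,\psi_{\theta^P_r(\omega)}).$$
It satisfies $\mathcal J(P)=\int L\,dm_P$.

**Lemma 4.**

(a) *If $P_n\to P$ and $m_n$ is a lift of $P_n$, then a subsequence of $(m_n)$ converges weakly to a lift of $P$.*

(b) *If $P$ has a lift $m$, then $P\in\mathfrak P(\Theta)$, and $\psi_{\theta^P}$ is the conditional expectation of $\psi$ given $\mathcal P$ under $m/T$.*

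(c) *In (b), suppose $L\ge0$ is non-anticipative, lower semicontinuous on $[0,T]\times\Omega\times K$, and convex in $\psi$. Then $\mathcal J(P)\le\int L\,dm$.*

*Proof.* (a) The marginals $P_n\otimes dr$ converge and $K$ is compact. So $(m_n)$ is tight, and a subsequence converges to a measure $m$ with marginal $P\otimes dr$.

The set $D=\{t:P(X_t\ne X_{t-})=0\}\cup\{T\}$ has countable complement in $[0,T]$. Take $s<t$ in $D$ and $Z=f(X_{s_1},\dots,X_{s_k})$, where $f$ is bounded and continuous and $s_j\in D\cap[0,s]$.

The left integrand in (4) is bounded and $P$-a.s. continuous. The right integrand is bounded. It is continuous at $(\omega,r,\psi)$ whenever $Z$ is continuous at $\omega$, $r\notin\{s,t\}$, and $\omega$ does not jump at $r$. These conditions hold $P\otimes dr$-a.e., hence $m$-a.e. So (4) passes to the limit.

A monotone class argument extends (4) to all bounded $\mathcal F_s$-measurable $Z$. For general $s<t$, approximate both times from the right within $D$ and use bounded convergence.

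(b) On the probability space $(\Omega\times[0,T]\times K,\,m/T)$, let $\kappa_{\omega,r}(d\psi)$ be a regular conditional distribution of $\psi$ given $\mathcal P$. Thus $\kappa$ is a predictable kernel, and
$$\int G\,dm=E^P\int_0^T\!\!\int_KG(X,r,\psi)\,\kappa_{X,r}(d\psi)\,dr\tag{5}$$
for every bounded or nonnegative $\mathcal P\otimes\mathcal B(K)$-measurable $G$. The barycentre of $\kappa_{\omega,r}$ lies in $K$. Hence
$$\psi_{\theta_r(\omega)}=\int_K\psi\,\kappa_{\omega,r}(d\psi)$$
defines a predictable $\Theta$-valued process $\theta$.

The factor $Z1_{(s,t]}(r)e^{iu\cdot X_{r-}}$ is predictable. By (5), the right side of (4) therefore equals
$$E^P\Big[Z\int_s^te^{iu\cdot X_{r-}}\psi_{\theta_r}(u)\,dr\Big].$$
So (4) says that every $M^u$ is a martingale. By (T1), $P\in\mathfrak P(\Theta)$ and $\theta^P=\theta$.

(c) Let $\omega^{r-}$ be the path equal to $\omega$ on $[0,r)$ and to $\omega_{r-}$ on $[r,T]$. Each of its coordinates is adapted and left-continuous in $r$, so $(\omega,r)\mapsto\omega^{r-}$ is predictable. Hence $G(\omega,r,\psi)=L(r,\omega^{r-},\psi)$ is allowed in (5). By non-anticipativity, $G=L$ unless $\omega$ jumps at $r$, which is a $P\otimes dr$-null event. Now apply Jensen's inequality to the inner integral in (5). ∎

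## 5. Proof of Theorem A

**1 ⇒ 2.** Let $P_n\in\mathfrak P(\Theta)$ converge to $P$. By Lemma 4(a), applied to the canonical lifts, $P$ has a lift. By Lemma 4(b), $P\in\mathfrak P(\Theta)$.

**2 ⇒ 3.** The set $\mathfrak P(\Theta;\Gamma)$ is closed because $X_0$ is continuous. It is relatively compact by Lemma 3.

**3 ⇒ 1.** Fix $\mu\in\Gamma$. Let $Q_\theta$ be the law of a Lévy process with triplet $\theta$, started from an independent point with law $\mu$. Take $\theta_n$ and $\theta^*$ as in Lemma 1. Since the exponents converge, the finite-dimensional distributions of $Q_{\theta_n}$ converge to those of $Q_{\theta^*}$. With Lemma 3, this gives
$$Q_{\theta_n}\to Q_{\theta^*}.\tag{6}$$
Hence $Q_{\theta^*}\in\mathfrak P(\Theta;\Gamma)$. Its differential characteristics are the constant $\theta^*$, so $\theta^*\in\Theta$. By Corollary 2(a), $K$ is compact.

The two assertions about (J) are Corollary 2(c) and (d). ∎

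## 6. Proof of Theorem B

By Corollary 2(c), $K$ is compact and $L$ is lower semicontinuous on $[0,T]\times\Omega\times K$. So Lemma 4 applies.

**Step 1: convexity, lower semicontinuity and attainment.** Lemma 4(c) and the canonical lift give
$$\mathcal J(P)=\min\Big\{\int L\,dm:\ m\text{ is a lift of }P\Big\}.$$
The definition of a lift is linear in $(P,m)$. Hence $\mathfrak P(\Theta)$, $\mathcal J$ and $V$ are convex. By Lemma 4(a) and the portmanteau theorem, $\mathcal J$ is lower semicontinuous.

By Theorem A, any sequence in $\mathfrak P(\Theta)$ with convergent initial laws has a subsequence converging in $\mathfrak P(\Theta)$. Apply this to near-minimisers, and recall that $X_0$ and $X_T$ are continuous. It follows that $V$ is attained when finite, and that $V$ and $\lambda_0$ are lower semicontinuous. Also $\lambda_0\ge-\|\lambda\|_\infty$.

**Step 2: the inequality $\le$.** Extend $V$ by $+\infty$ to pairs of finite signed measures, with the weak topology defined by $C_b(\mathbb R^d)$. The probability measures form a closed convex set, so the extension is convex and lower semicontinuous. By (T3),
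$$V(\mu_0,\mu_1)=\sup\Big(\int g\,d\mu_0-\int\lambda\,d\mu_1\Big).$$
Here additive constants are absorbed into $g$, and the supremum is over all $g,\lambda\in C_b(\mathbb R^d)$ such that
$$\int g\,d\nu_0-\int\lambda\,d\nu_1\le V(\nu_0,\nu_1)\quad\text{for all laws }\nu_0,\nu_1.$$
Take for $\nu_0,\nu_1$ the initial and terminal laws of some $P\in\mathfrak P(\Theta;\{\delta_x\})$. This gives $g(x)\le\mathcal J(P)+E^P\lambda(X_T)$. Hence $g\le\lambda_0$, which proves the inequality.

**Step 3: the inequality $\ge$.** Let $P\in\mathfrak P(\Theta)$ have initial and terminal laws $\mu_0,\mu_1$. Let $P_x=P(\,\cdot\mid X_0=x)$, and define $M^u$ using $\theta^P$. Since $X_0$ is $\mathcal F_0$-measurable, for each $u$, $s<t$ and $A\in\mathcal F_s$,
$$E^{P_x}\big[1_A(M^u_t-M^u_s)\big]=0\quad\text{for }\mu_0\text{-a.e. }x.$$
One null set serves for all rational $u$, all $s,t\in T\mathbb Q\cap[0,T]$, and all $A$ in a countable algebra generating $\mathcal F_s$. Outside this null set, the identity extends to all $A,u,s,t$ by a monotone class argument, continuity in $u$, and right-continuity in time.

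By (T1), for $\mu_0$-a.e. $x$, the law $P_x$ belongs to $\mathfrak P(\Theta;\{\delta_x\})$ and has differential characteristics $\theta^P$. Therefore
$$\mathcal J(P)+\int\lambda\,d\mu_1=\int\big(\mathcal J(P_x)+E^{P_x}\lambda(X_T)\big)\,\mu_0(dx)\ge\int\lambda_0\,d\mu_0.$$
Take the infimum over $P$ and the supremum over $\lambda$. ∎

## 7. Complements

### 7.1. Non-anticipativity cannot be dropped

Take $d=T=1$ and $\Theta=\{\theta_p:0\le p\le1\}$, where
$$\theta_p=\big(ph(1)+(1-p)h(-1),\ 0,\ p\delta_1+(1-p)\delta_{-1}\big).$$
Let
$$L(t,\omega,\theta_p)=(1-p)\,\omega_1^++p\,\omega_1^-.$$
The set $\Theta$ is closed and convex and satisfies (B) and (J). The cost is nonnegative, continuous, affine in $\theta$ and independent of $t$. So it satisfies [LN, Assumption 2.14] as written.

A standard Poisson process and its negative both have cost zero. Let $\pi_+$ and $\pi_-$ be their terminal laws. Suppose the conclusion of Theorem B held. Then $V(\delta_0,\cdot)$ would be convex and attained. So some $P\in\mathfrak P(\Theta;\{\delta_0\})$ would have cost zero and terminal law $(\pi_++\pi_-)/2$.

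Write $\theta^P_t=\theta_{p_t}$. Under $P$, the process $X$ is the sum of its finitely many jumps. Both $\{X_1>0\}$ and $\{X_1<0\}$ have positive probability. Hence there are two paths $\omega,\omega'$, both zero on some interval $[0,\varepsilon)$, with $p_t(\omega)=1$ and $p_t(\omega')=0$ for a.e. $t$. But $p$ is predictable, so $p_t(\omega)=p_t(\omega')$ for $t<\varepsilon$. This is a contradiction.

### 7.2. The second compactness criterion

For closed convex $\Theta$ satisfying (B), [LN, Theorem 2.8] states that compactness of $\mathfrak P(\Theta;\Gamma)$ for all compact $\Gamma$ is equivalent to each of the following:

- The set $\{(b,\tilde c(\theta),F):\theta\in\Theta\}$ is closed.
- The Lévy laws started at $0$ with triplets in $\Theta$ form a compact set.
- Their generators are sequentially compact for pointwise convergence on $C_b^2$ test functions.
- Their exponents are sequentially compact for pointwise convergence.

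Each condition concerns the image $e(\Theta)$ under an injective map $e$ from triplets to a Hausdorff space. In each case, $e(\theta_n)\to e(\theta^*)$ along the subsequence of Lemma 1. For the first and last maps this is part of that lemma, and for the second it is (6). For the third, write the generator applied to $f$ at $y$ as
$$b\cdot\nabla f(y)+\tfrac12\operatorname{tr}\big(\tilde c\,\nabla^2f(y)\big)+\int R\,dF,$$
where
$$R(x)=f(y+x)-f(y)-h(x)\cdot\nabla f(y)-\tfrac12h(x)\cdot\nabla^2f(y)h(x).$$
By Taylor's formula, (3) applies to $R$.

Each condition therefore forces $\theta^*\in\Theta$, so that $K$ is compact. Conversely, if $K$ is compact, then $e(\Theta)$ is a continuous image of a compact metric space, so each condition holds. Theorem A completes the proof.

### 7.3. Limits of purely discontinuous martingales

**Proposition 5.** *Let $\Theta$ satisfy (B). Let $P_n\in\mathfrak P(\Theta)$ satisfy $c^{P_n}=0$ and converge to $P$. Then $X$ is a $P$-semimartingale with absolutely continuous characteristics, and*
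$$E^P\int_0^T\operatorname{tr}c^P_t\,dt=\lim_{\delta\downarrow0}\limsup_nE^{P_n}\int_0^T\!\!\int_{|x|\le\delta}|x|^2F^{P_n}_t(dx)\,dt.$$

*Proof.* Enlarge $\Theta$ to
$$\Big\{\theta:\ |b|+\operatorname{tr}\tilde c(\theta)+\int|x|^2\wedge|x|\,dF\le k\Big\}$$
with $k$ large. This set is convex and satisfies (B). It contains every $\theta^*$ from Lemma 1, because $b$ and $\tilde c$ converge and the integral is lower semicontinuous in $F$. So $K$ is compact and $P\in\mathfrak P(\Theta)$.

Let $(\bar b,\bar c,\bar F)=T^{-1}E^P\int_0^T\theta^P_t\,dt$, and define $(\bar b_n,0,\bar F_n)$ likewise from $P_n$. By Lemma 4(b), the exponent of such a mean triplet is $T^{-1}\int\psi\,dm$ for any lift $m$ of the corresponding law. By Lemma 4(a), the exponents of $(\bar b_n,0,\bar F_n)$ converge to that of $(\bar b,\bar c,\bar F)$.

Lemma 1, applied to any subsequence of these mean triplets, therefore produces $a=\bar c$ and $F=\bar F$. Hence $w\bar F_n\to w\bar F+(\operatorname{tr}\bar c)\delta_0$ along the whole sequence. Now apply (2). ∎

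If $P$ is a martingale law, it is thus purely discontinuous exactly when the right side vanishes. This is the criterion of [LN, Theorem 2.1].

That theorem also asserts that, under (B), a limit of purely discontinuous martingale laws is a martingale law whenever its initial value is integrable. This assertion needs an additional hypothesis on the large jumps. Let $N$ be a standard Poisson process. The purely discontinuous martingales $nN_{t/n}-t$ have triplets $(h(n)/n-1,\,0,\,\delta_n/n)$, which satisfy (B). They converge in law to the deterministic path $-t$, which is not a martingale.
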